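\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm,algpseudocode}
\usepackage{natbib}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[sibling=theorem,name=Lemma]{lemma}
\declaretheorem[sibling=theorem,name=Proposition]{proposition}
\declaretheorem[sibling=theorem,name=Observation]{observation}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\app}{\mathcal{A}}
\newcommand{\pos}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Analysis of Interview Scheduling for Stable Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When agents learn their preferences through interviews, a clearinghouse must decide who meets whom before it can find a stable matching. Babaioff, Gil and Romm showed that if $n$ applicants and $m\ge n$ positions are ex-ante indifferent among their potential partners, then a sequential version of Deferred Acceptance reaches an interim-stable matching with $2n+O(\log^3 n)$ interviews in expectation, and with $O(\log n)$ interviews per agent with high probability. We give a short, elementary proof of this theorem, for the same algorithm and for all $m\ge n$ at once. The proof rests on a single position that stays unmatched until the end: every applicant who interviews at a matched position must have met it first. This argument lowers the additive term to $O(\log n)$, and one more paragraph lowers it to $O(1)$. It also shows that $O(\log n)$ rounds of parallel interviews suffice in expectation, improving on $O(\log^3 n)$.
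\end{abstract}

\section{Introduction}\label{sec:intro}

Clearinghouses built on the Deferred Acceptance algorithm (DA) of \citet{GS62} ask participants to rank their potential partners. In markets such as the medical residency match \citep{RP99}, those rankings are formed in interviews, which are expensive and which shape the outcome \citep{EGWY22,MM23}. It is therefore natural to ask how few interviews a stable outcome requires.

\citet{ACRS25} study this question under \emph{interim stability}. Matched agents must have interviewed each other, and no pair may block when agents who have not met evaluate each other by expected value. \citet{BGR26}, henceforth BGR, consider \emph{bilaterally ex-ante equivalent} markets, in which all potential partners look equally good before an interview, and an interview is equally likely to raise or lower each side's estimate. Their main theorem says that about two interviews per applicant suffice.

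The constant is easy to explain, since an applicant needs two attempts on average to find a position that beats her expectation. The difficulty lies at the end of the process. Once unmatched positions are scarce, applicants turn to matched ones and displace their partners, who then resume interviewing. BGR control these chains by splitting the execution into two phases, analyzing the second by an induction over iterations, and treating several ranges of $m$ separately. Their proof runs through more than twenty lemmas and corollaries. We give a direct argument that needs none of these steps.

\subsection{Overview of the Results}

We first prove the main theorem of BGR (their Theorem~1) for their algorithm, with $O(\log n)$ in place of their additive term $O(\log^3 n)$. Logarithms are to base $2$, and all implied constants are absolute.

\begin{restatable}{theorem}{MainTheorem}\label{thm:main}
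On every instance, the sequential adaptive algorithm (Algorithm~\ref{alg:seq}) terminates with an interim-stable matching. On a bilaterally ex-ante equivalent instance with $n$ applicants and $m\ge n$ positions, it conducts at most $2n+O(\log n)$ interviews in expectation, and with probability $1-O(n^{-3})$ no agent takes part in more than $\lceil 10\log n\rceil$ interviews.
\end{restatable}

The idea is to count one kind of event. Call an interview an \emph{upgrade} if the position is already matched and both sides come away pleased. The expected number of interviews is at most $2n$ plus four times the expected number of upgrades. Now take a position $q$ that is still unmatched when the last iteration begins. Applicants try unmatched positions first, so every applicant involved in an upgrade has met $q$, and $q$ has only $O(\log n)$ interviews. Thus there are few upgrades, provided that no applicant is involved in two. This proviso can fail only after some applicant runs out of positions willing to interview her. But about half of the positions are disappointed by their first partner, and until an applicant runs out, only an upgrade makes such a position stop interviewing. So the same count shows that no applicant can be the first to run out.

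Choosing $q$ with more care gives $2n+O(1)$ (Proposition~\ref{prop:constant}). The argument also tolerates parallel interviews. This yields all the guarantees in Theorem~2 of BGR, for a simplified variant of their hybrid algorithm and with $O(\log n)$ rounds in place of $O(\log^3 n)$.

\begin{restatable}{theorem}{HybridTheorem}\label{thm:hybrid}
On every instance, the hybrid adaptive algorithm (Algorithm~\ref{alg:hybrid}) terminates with an interim-stable matching. On a bilaterally ex-ante equivalent instance with $m\ge n$, it satisfies both interview bounds of Theorem~\ref{thm:main} and uses $O(\log n)$ interview rounds in expectation. If $m\ge n+\lceil 10\log n\rceil$, the expected number of rounds is at most $4+\log n$.
\end{restatable}

\subsection{Discussion and Open Problems}

Our argument needs applicants to be indifferent among the positions they have not met, since this is what sends them to $q$. It therefore does not settle the question of BGR whether linearly many interviews suffice in every instance. It also leaves open their conjecture that a \emph{fully} parallel algorithm takes $O(\log n)$ rounds, as our hybrid algorithm finishes sequentially.

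\subsection{Additional Related Work}

The closest work is that of BGR, and we use several of their ideas, although we assume none of their results. They observe that a position stops interviewing after an interview that pleases both sides; a version of this fact appears in \citet{ACRS25}, who obtain $O(\log^2 n)$ interviews per agent when each side agrees on an ex-ante ranking of the other. The two conditions in our Definition~\ref{def:good} are adapted from the high-probability conditions of BGR. They also bound the number of applicants active in their second phase through the $O(\log n)$ positions that are unmatched when it starts. What is new here is the reduction to upgrades, which are charged to a single position and which control both the cost and the rejection chains.

Analyzing DA through the last position to be filled goes back to \citet{Wilson72}, and drawing values only when they are needed is the principle of deferred decisions \citep{Knuth76}. Our Lemma~\ref{lem:cost} is a special case of the identity of \citet{Wald44}.

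Other ways to limit interviews include signaling \citep{AASY25} and distributed interview selection \citep{CJ25}. \citet{RCIL13} and \citet{DB14} minimize interviews when stability is measured against the true preferences.

\paragraph{Organization}
Section~\ref{sec:prelim} recalls the model. Section~\ref{sec:seq} proves Theorem~\ref{thm:main}, Section~\ref{sec:hybrid} proves Theorem~\ref{thm:hybrid}, and Section~\ref{sec:conclusion} concludes. The appendix contains the routine stability argument and the refinement to $2n+O(1)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model}

We use the model of BGR. The \emph{agents} are the applicants $\app=\{a_1,\dots,a_n\}$ and the positions $\pos=\{p_1,\dots,p_m\}$, with $n,m\ge2$. A pair $(a_i,p_j)$ can \emph{meet} for an interview at most once. The interview draws the value of $p_j$ to $a_i$ from a prior $F_{i,j}$ and the value of $a_i$ to $p_j$ from a prior $G_{j,i}$. All draws are independent. The priors are continuous, bounded and non-negative, with means $V_{i,j}$ and $U_{j,i}$ respectively, and each draw exceeds its mean with probability $1/2$. We ignore the null event that a draw equals its mean.

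An instance is \emph{bilaterally ex-ante equivalent} if there are constants $V$ and $U$ with $V_{i,j}=V$ and $U_{j,i}=U$ for all $i,j$. The priors themselves may differ from pair to pair.

\subsection{Matchings and Interim Stability}

A \emph{matching} $\mu$ is a set of disjoint applicant-position pairs. The \emph{interim utility} of an agent for a potential partner is the drawn value if they have met, and the prior mean otherwise. All preferences below refer to current interim utilities, and every agent strictly prefers any partner to being unmatched.

\begin{definition}[Interim Stability]
An applicant and a position \emph{block} $\mu$ if each strictly prefers the other to its outcome in $\mu$. The matching is \emph{interim stable} if all its pairs have met and no pair blocks it.
\end{definition}

\section{Minimizing the Number of Interviews}\label{sec:seq}

We describe the algorithm in Section~\ref{sec:alg} and count its interviews in Section~\ref{sec:bilateral}.

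\subsection{The Sequential Adaptive Algorithm}\label{sec:alg}

Algorithm~\ref{alg:seq} is the sequential algorithm of BGR. It runs applicant-proposing DA, and inserts an interview whenever a position would accept an applicant it has not met.

\begin{algorithm}[ht]
\caption{Sequential adaptive algorithm \citep{BGR26}}\label{alg:seq}
\begin{algorithmic}[1]
\While{some unmatched applicant has not been rejected by every position}
  \State Select the applicant $a$ of smallest index among these.\label{line:a}
  \State Let $\pos^*$ consist of her favorites among the positions that have not rejected her.
  \State Select the $p\in\pos^*$ with the lowest interim utility for its current partner. Unmatched\label{line:p}
  \Statex \hspace{\algorithmicindent}positions come first, and remaining ties go to the smallest index.
  \If{$p$ does not strictly prefer $a$ to its current outcome}
    \State $p$ rejects $a$.
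  \ElsIf{$a$ and $p$ have not met}
    \State $p$ interviews $a$.
  \Else
    \State $p$ rejects its partner, if any, who becomes unmatched; $a$ is matched to $p$.
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

We say that $a$ \emph{proposes} to $p$ in an iteration if they are selected and have already met. A matched position never becomes unmatched, so at most $n$ positions are ever matched.

\begin{restatable}{lemma}{StableLemma}\label{lem:stable}
On every instance, Algorithm~\ref{alg:seq} terminates with an interim-stable matching.
\end{restatable}

This is the usual Gale--Shapley argument, which we give in Appendix~\ref{app:stable}.

\subsection{Bilaterally Ex-Ante Equivalent Setting}\label{sec:bilateral}

For the rest of this section, the instance is bilaterally ex-ante equivalent, $m\ge n$, and $k=\lceil 10\log n\rceil$.

\MainTheorem*

\begin{remark}
The proof applies to any history-dependent selection of $a$ and of $p\in\pos^*$ in lines~\ref{line:a} and~\ref{line:p} that meets two conditions: an applicant whose interview has just exceeded her expectation is selected again, and an unmatched position is selected whenever $\pos^*$ contains one. We call such a rule \emph{admissible}. The rule of Algorithm~\ref{alg:seq} is admissible, because an interview changes neither the matching nor the rejections.
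\end{remark}

\subsubsection{Proof of Theorem~\ref{thm:main}}

We begin with some terminology.

\begin{definition}
An agent \emph{likes} someone it has met if the drawn value is above the mean. An interview is \emph{mutual} if each side likes the other, and \emph{contested} if the position is matched at the time. A \emph{fill} is an uncontested interview in which the applicant likes the position. An \emph{upgrade} is a contested mutual interview. A position is \emph{happy} if it has a partner whom it likes, and \emph{unhappy} otherwise. A proposal is \emph{reluctant} if the applicant does not like the position.
\end{definition}

Thus every mutual interview is a fill or an upgrade. Let $M$ be the number of upgrades. We need four facts that can be read off the algorithm.

\begin{observation}\label{obs:basic}
The following hold in every execution.
\begin{enumerate}
\item[(a)] If $a$ likes $p$ at their interview, she proposes to $p$ in the next iteration and never again. She is accepted if $p$ is unmatched or likes her.
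\item[(b)] A happy position stays happy and holds no more interviews. In particular, no position holds an interview after a mutual one.
\item[(c)] An applicant who has a contested interview has already met every currently unmatched position.
\item[(d)] An applicant who makes a reluctant proposal has already met every currently unhappy position.
\end{enumerate}
\end{observation}

\begin{proof}
For (a), $p$ was among her favorites at utility $V$, so it is now her only favorite. It preferred her to its current outcome at utility $U$, so it still does if it is unmatched or likes her. After proposing, she stays with $p$ until it rejects her. For (b), a position changes partners only to improve, and an applicant it has not met is worth just $U$.

For (c) and (d), let $q$ be an unhappy position that the selected applicant has not met. By (b), $q$ has always been unhappy, so it has always preferred her to its current outcome and has not rejected her. Since $q$ is worth $V$ to her, no position in $\pos^*$ is worth less, which gives (d). If she is about to have an interview, then the positions in $\pos^*$ are worth exactly $V$, so $q\in\pos^*$. If moreover $q$ is unmatched, an unmatched position is selected, which gives (c).
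\end{proof}

The first lemma reduces the expected cost to the number of upgrades.

\begin{lemma}\label{lem:cost}
There are always at most $n$ fills and at most $n$ upgrades. In expectation, there are at most $2n$ uncontested interviews and exactly $4\,\E[M]$ contested interviews.
\end{lemma}

\begin{proof}
At most $n$ positions are ever matched. Every fill and every upgrade occurs at one of them, and by (a) and (b) each has at most one fill and one upgrade. Whether a given pair meets, and whether the interview is contested, is decided before its values are drawn. So an uncontested interview is a fill with probability $1/2$, and a contested one is an upgrade with probability $1/4$. Summing over pairs,
\begin{equation}\label{eq:wald}
\E[\#\text{uncontested}]=2\,\E[\#\text{fills}]\le 2n,
\qquad
\E[\#\text{contested}]=4\,\E[M].\qedhere
\end{equation}
\end{proof}

We bound $M$ under two conditions on the interview outcomes.

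\begin{definition}[Good Execution]\label{def:good}
An execution is \emph{good} if
\begin{enumerate}
\item[(G1)] every agent with at least $k$ interviews has a mutual one among its first $k$, and
\item[(G2)] fewer than $n-2k$ of the fills are mutual.
\end{enumerate}
\end{definition}

The next lemma is the heart of the proof, and it is deterministic.

\begin{lemma}\label{lem:key}
In a good execution, no proposal is reluctant, no agent has an interview after a mutual one, every agent has at most $k$ interviews, and $M\le k$.
\end{lemma}

\begin{proof}
Let $T$ be the first iteration with a reluctant proposal, or the last iteration if there is none. Consider the execution before $T$. Each proposal in it is to a position the applicant likes, so by (a) it directly follows their interview, and by (b) it goes to an unhappy position. Hence each happy position obtained its partner through a mutual interview, and keeps her. It follows that no agent has an interview after a mutual one. By (G1), every agent has at most $k$ interviews.

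Some applicant is unmatched at the start of $T$. As $m\ge n$, so is some position $q$, and $q$ has been unmatched all along. The upgrades so far involve distinct applicants, and by (c) each of them has met $q$. Since $q$ has had at most $k$ interviews, there have been at most $k$ upgrades.

By (G2), fewer than $(n-2k)+k$ interviews have been mutual, so more than $k$ positions are unhappy at the start of $T$. The applicant selected in $T$ has met at most $k$ positions, so by (d) she makes no reluctant proposal. Therefore $T$ is the last iteration. The last iteration is never an interview, so the bounds above cover the whole execution.
\end{proof}

\begin{lemma}\label{lem:prob}
The execution is good with probability $1-O(n^{-3})$.
\end{lemma}

\begin{proof}
Given the past, each interview is mutual with probability $1/4$. So an agent, given that it has a first interview, violates (G1) with probability at most $(3/4)^k\le n^{-4}$. The first interview of a position is uncontested, so by Lemma~\ref{lem:cost} the expected number of agents with an interview is at most $n+2n$. Hence (G1) fails with probability at most $3n^{-3}$.

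In each interview, reveal the applicant's value first. Each fill is then mutual according to a fresh fair coin. There are at most $n$ fills, so the probability that (G2) fails is at most the probability of $n-2k$ or more heads in $n$ tosses. For $n>2k$, this is at most $\binom{n}{2k}2^{-(n-2k)}\le (2n)^{2k}2^{-n}=O(n^{-3})$.
\end{proof}

Theorem~\ref{thm:main} follows. Lemma~\ref{lem:stable} gives stability, and Lemmas~\ref{lem:key} and~\ref{lem:prob} give the bound for individual agents. Since $M\le k$ in a good execution and $M\le n$ always,
\begin{equation}\label{eq:M}
\E[M]\le k+n\cdot O(n^{-3}).
\end{equation}
By Lemma~\ref{lem:cost}, the expected number of interviews is at most $2n+4k+O(n^{-2})=2n+O(\log n)$.\qed

\subsection{A Constant Additive Term}

So far we have used only admissibility. Because Algorithm~\ref{alg:seq} tries unmatched positions in index order, the position $q$ can be chosen to have $O(1)$ interviews in expectation. This gives the following refinement, proved in Appendix~\ref{app:constant}.

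\begin{restatable}{proposition}{ConstantProp}\label{prop:constant}
On a bilaterally ex-ante equivalent instance with $m\ge n$, Algorithm~\ref{alg:seq} conducts at most $2n+24+O(n^{-2})$ interviews in expectation.
\end{restatable}

\section{Minimizing the Number of Interview Rounds}\label{sec:hybrid}

In a \emph{round}, any set of disjoint pairs may interview simultaneously. A sequential interview counts as one round. As before, $k=\lceil 10\log n\rceil$.

\subsection{The Hybrid Adaptive Algorithm}

Algorithm~\ref{alg:hybrid} follows the design of BGR: all but a few applicants interview in parallel, and the sequential algorithm completes the matching. We cap the number of parallel rounds at $k$ and assign interviews greedily. This removes the need for their fallback stage, in which all pairs interview.

\begin{algorithm}[ht]
\caption{Hybrid adaptive algorithm}\label{alg:hybrid}
\begin{algorithmic}[1]
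\If{the instance is bilaterally ex-ante equivalent and $m\ge n$}
  \State Let $\app'=\{a_i\in\app: i\le m-k+1\}$.
  \While{$\app'$ has an unmatched applicant and fewer than $k$ rounds have been held}
    \State Assign each such applicant, in turn, a distinct unmatched position she has not met.\label{line:assign}
    \State Hold these interviews in one round.
    \State Match each applicant who likes her assigned position to it.
  \EndWhile
\EndIf
\State Run Algorithm~\ref{alg:seq} from the current matching and interviews.
\end{algorithmic}
\end{algorithm}

Line~\ref{line:assign} can always be carried out. If $s\ge1$ applicants of $\app'$ are unmatched, then $m-(|\app'|-s)\ge s+k-1$ positions are unmatched. An applicant has met at most $k-1$ of them, and at most $s-1$ have been assigned to others.

\subsection{Proof of Theorem~\ref{thm:hybrid}}

\HybridTheorem*

\begin{proof}
If the test in the first line fails, the algorithm is Algorithm~\ref{alg:seq} and Lemma~\ref{lem:stable} applies. Otherwise, list the interviews of each parallel round one after another, each followed by its match if there is one. When an applicant's turn comes, she has no rejections and likes no position she has met, so her assigned position belongs to $\pos^*$. It is also still unmatched. The execution is therefore that of Algorithm~\ref{alg:seq} under an admissible rule, and Theorem~\ref{thm:main} and \eqref{eq:M} apply to it.

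It remains to count rounds. Let $R$ be the number of applicants left unmatched by the parallel phase. An applicant in $\app'$ is unmatched after $r\le k$ rounds with probability $2^{-r}$, so $\E[R]\le (n-|\app'|)+n^{-9}\le k$. The sequential phase contains at most $R$ fills. Applying the argument for \eqref{eq:wald} to this phase alone, its expected number of interviews is at most $2\,\E[R]+4\,\E[M]$. With \eqref{eq:M}, the expected number of rounds is at most $k+2k+4k+O(n^{-2})=O(\log n)$.

If $m\ge n+k$, then $\app'=\app$ and $\E[R]\le n^{-9}$. There are no upgrades when $R=0$, so $M\le nR$, and the sequential phase contributes at most $(2+4n)n^{-9}<1$ in expectation. The parallel phase contributes at most $\sum_{r\ge0}\min\{1,n2^{-r}\}\le\lceil\log n\rceil+2\le 3+\log n$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

In a bilaterally ex-ante equivalent market, filling unmatched positions costs at most two interviews per applicant in expectation. With high probability, the remaining cost and the chains of rejections are both controlled by the interviews of one position that stays unmatched until the end. This gives a short proof of the theorem of BGR, along with sharper bounds on interviews and rounds. It would be interesting to find a substitute for this position in markets where agents have ex-ante preferences.

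\appendix

\section{Deferred Proofs from Section~\ref{sec:seq} (Minimizing the Number of Interviews)}

\subsection{Proof of Lemma~\ref{lem:stable}}\label{app:stable}

\StableLemma*

\begin{proof}
The argument does not depend on how $a$ and $p\in\pos^*$ are selected. Each iteration adds an interview, adds a rejection, or matches an unmatched position. Each of these happens at most once per pair, so the algorithm terminates. It matches only pairs that have met.

Suppose that at the end $a$ strictly prefers $p$ to her outcome. Then $p$ has rejected her. Indeed, if she is unmatched, every position has. If she is matched, her utilities have not changed since her last proposal, which went to a favorite among the positions that had not rejected her. Just after rejecting $a$, position $p$ had a partner worth at least as much as $a$. Its utility for $a$ has not changed since, and its utility for its partner has not decreased. So $a$ and $p$ do not block.
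\end{proof}

\subsection{Proof of Proposition~\ref{prop:constant}}\label{app:constant}

\ConstantProp*

\begin{proof}
Let $N_i$ be the number of uncontested interviews of $p_i$. Each is a fill with probability $1/2$, and none follows a fill. So $N_i$ is stochastically dominated by a geometric variable $N$ with $\Pr[N=t]=2^{-t}$ for $t\ge1$.

Let $p_j$ be the unmatched position of smallest index at the start of the last iteration. Then $j\le n$, and $p_j$ is unmatched during every interview. Unmatched positions reject nobody and $m\ge n$, so all applicants end up matched, at least $n-j+1$ of them to positions of index at least $j$. Each of these applicants has met $p_j$. For if her partner is not $p_j$ and she had not met $p_j$ before interviewing with that partner, line~\ref{line:p} would have given $p_j$ priority. Hence $N_j\ge n-j+1$.

In a good execution, the upgrades involve distinct applicants by Lemma~\ref{lem:key}, and all of them have met $p_j$ by Observation~\ref{obs:basic}(c). Therefore
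\[
M\le N_j\le\sum_{i=1}^n N_i\,\one\{N_i\ge n-i+1\}.
\]
The function $x\mapsto x\,\one\{x\ge d\}$ is non-decreasing for $d\ge1$, so the right-hand side has expectation at most $\sum_{d\ge1}\E[N\,\one\{N\ge d\}]=\E[N^2]=6$. Since $M\le n$ always, Lemma~\ref{lem:prob} gives $\E[M]\le 6+O(n^{-2})$, and Lemma~\ref{lem:cost} completes the proof.
\end{proof}

\end{document}
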